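\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mc}{M_k^{\rm c}}

\begin{document}

\title[Prescribing the types of modified maximal operators]{A short construction of spaces with prescribed weak and strong type inequalities for modified maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each $k\geq1$, Kosz determined all possible sets of exponents $p$ for which the centered and non-centered modified Hardy--Littlewood maximal operators, $\Mc$ and $M_k$, are of weak or strong type $(p,p)$ on a metric measure space. We give a short self-contained proof of this theorem. One family of finite spaces, placed on the coordinate axes of $\mathbb{R}^n$, serves for both operators, all $k$ and all endpoint configurations. The same estimates give a short proof of Kosz's second theorem, in which $k$ varies.
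\end{abstract}

\keywords{Modified maximal operators, weak and strong type, non-doubling measures}

\maketitle

\section{Introduction}

Consider a metric measure space $\X=(X,\rho,\mu)$ whose open balls $B(x,r)$ have positive and finite measure, and write $|E|=\mu(E)$. For $k\geq 1$ the centered and non-centered \emph{modified Hardy--Littlewood maximal operators} are
\[
\Mc f(x)=\sup_{r>0}\frac{1}{|B(x,kr)|}\int_{B(x,r)}|f|\,d\mu,
\qquad
M_kf(x)=\sup_{B\ni x}\frac{1}{|kB|}\int_B|f|\,d\mu .
\]
The second supremum runs over all centers $z$ and radii $r$ with $x\in B=B(z,r)$, and $kB=B(z,kr)$. Thus $\Mc f\leq M_kf\leq Mf$, where $M=M_1$.

The operator $\Mc$ is always of weak type $(1,1)$ when $k\geq2$, and so is $M_k$ when $k\geq3$; see \cite{NTV,Sa,Te,St1}. Neither threshold can be lowered \cite{Sa,St2}. Kosz \cite{Ko2} proved that, for a given $k$, nothing else restricts the weak and strong types of the two operators beyond interpolation and the obvious inclusions. This is Theorem~\ref{T1} below. His proof starts from the classification for $k=1$ in \cite{Ko1}, which uses two families of spaces and separate arguments for the different kinds of endpoint behavior. He then changes the metric of one family for $2\leq k<3$, and analyzes two further ``segment-type'' spaces for the endpoint $p=1$. The material is reorganized in the dissertation \cite{Ko4}, whose introduction describes the same division into $k<2$, $2\leq k<3$ and $k\geq3$.

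Our aim is to replace all these constructions, including those of \cite{Ko1}, by one family of stars depending on an integer $a$. On these stars the centered operator is well behaved as soon as $k\geq a$, while the non-centered one keeps its prescribed behavior for all $k<a+1$. Theorem~\ref{T1} follows by taking $a=\lfloor k\rfloor$ and $a=\lfloor k\rfloor+1$. The estimates are pointwise, so weak and strong types are treated together and no covering argument is needed. The only result we quote in the proofs is the Marcinkiewicz interpolation theorem. In Section~\ref{S3} we also prove \cite[Theorem~2]{Ko2}, on varying $k$. There a sequence of partitions replaces the auxiliary combinations of spaces and the induction of \cite[Sections 3.2 and 3.3]{Ko2}.

Several ingredients are borrowed. Stars with a root of mass $1$, light middle points and heavy ends come from \cite{Ko1}, which develops Stempak's examples \cite{St2}. So does the use of lacunary masses to get weak type $(1,1)$. Geometrically growing distances, and masses with summable consecutive ratios, occur in \cite[Lemmas 2 and 3]{Ko2}. For $M_1^{\rm c}$ on a star without middle points, a pointwise bound like \eqref{point} and the resulting reduction to a numerical series appear in \cite[Lemma~1]{Ko3}. Our contribution is the geometry that makes these ideas work for both operators and every $k$ at once, and the partition argument.

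From now on $f\geq0$, and $A_E(f)=|E|^{-1}\int_Ef\,d\mu$. For $1\le p<\infty$ we put $\|f\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{f>\lambda\}|^{1/p}$. An operator is of strong (weak) type $(p,p)$ if it is bounded from $L^p$ to $L^p$ (to $L^{p,\infty}$). For $p=\infty$ both terms mean boundedness on $L^\infty$. Our operators always have this property, with constant $1$, so \emph{in all proofs $p$ is finite}. Constants implicit in $\lesssim$ and $\simeq$ depend only on $p$. We shall use H\"older's inequality in the form $A_E(f)\leq|E|^{-1/p}\|f\|_p$.

The following version of \cite[Proposition~1]{Ko2} lets us work with spaces that have finitely many points.

\begin{proposition}\label{P1}
Let $k_0\geq1$ and let $\X_n$, $n\in\N$, be finite metric measure spaces. There is a bounded, countable, non-doubling space $\X$ of measure $1$ with the following property. For $k\in[1,k_0]$ and $p\in[1,\infty]$, each of the operators $\Mc$, $M_k$ is of strong (weak) type $(p,p)$ on $\X$ if and only if it is of that type on $\X_n$ uniformly in $n$.
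\end{proposition}

\begin{proof}
Multiplying a metric or a measure by a constant does not change the operator norms. So assume that $X_n$ has diameter at most $1$ and measure $2^{-n}$. Let $X$ be the disjoint union of the $X_n$, with distance $2k_0$ between points of different components. For $x\in X_n$ we have $B(x,2k_0)=X_n$ and $B(x,4k_0)=X$, so $\X$ is non-doubling.

Let $B$ be a ball centered in $X_n$. If its radius is at most $2$, then $kB\subset X_n$. Otherwise $B$ is $X_n$ or $X$. Hence, if $T$ is either operator on $\X$ and $T_n$ is its counterpart on $\X_n$, then
\[
Tf=\max\{T_n(f|_{X_n}),\,A_X(f)\}\quad\text{on }X_n .
\]
A bound for $T$ therefore passes to every $T_n$. For the converse, sum the $p$th powers of the inequalities for $T_n$ (at a fixed level $\lambda$ in the weak case) and use $A_X(f)\leq\|f\|_p$.
\end{proof}

\section{Results for fixed $k$}\label{S2}

Let $P^{\rm c}_{k,\rm s}$ and $P^{\rm c}_{k,\rm w}$ be the sets of $p\in[1,\infty]$ for which $\Mc$ is of strong and of weak type $(p,p)$, respectively. We call the pair $(P^{\rm c}_{k,\rm s},P^{\rm c}_{k,\rm w})$ the \emph{profile} of $\Mc$, and denote the profile of $M_k$ by $(P_{k,\rm s},P_{k,\rm w})$. The profile of an operator on a \emph{sequence} of spaces is defined in the same way, with the inequalities required to hold uniformly along the sequence.

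Call a pair $(S,W)$ \emph{admissible} if $S\subset W\subset\overline S$ and each of $S$, $W$ has one of the forms $\{\infty\}$, $[q,\infty]$, $(q,\infty]$ with $1\leq q<\infty$. Interpolation and the results recalled in the introduction give the necessary conditions
\begin{enumerate}[label=(\roman*)]
\item the pairs $(P^{\rm c}_{k,\rm s},P^{\rm c}_{k,\rm w})$ and $(P_{k,\rm s},P_{k,\rm w})$ are admissible;
\item $P_{k,\rm s}\subset P^{\rm c}_{k,\rm s}$ and $P_{k,\rm w}\subset P^{\rm c}_{k,\rm w}$;
\item $P^{\rm c}_{k,\rm w}=[1,\infty]$ if $k\geq2$;
\item $P_{k,\rm w}=[1,\infty]$ if $k\geq3$.
\end{enumerate}
These are the conditions of \cite{Ko2}, with the first two regrouped.

\begin{theorem}[{\cite[Theorem 1]{Ko2}}]\label{T1}
Let $k\in[1,\infty)$, and let four sets $P^{\rm c}_{k,\rm s}$, $P^{\rm c}_{k,\rm w}$, $P_{k,\rm s}$, $P_{k,\rm w}$ satisfy {\rm(i)--(iv)}. Then there is a bounded, countable, non-doubling metric measure space of finite measure on which $\Mc$ has profile $(P^{\rm c}_{k,\rm s},P^{\rm c}_{k,\rm w})$ and $M_k$ has profile $(P_{k,\rm s},P_{k,\rm w})$.
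\end{theorem}

In Section~\ref{S21} we encode an admissible pair in a single function $g$. In Section~\ref{S22} we build spaces on which the maximal operators are governed by $g$. The theorem is deduced in Section~\ref{S23}.

\subsection{Masses}\label{S21}

\begin{lemma}\label{L1}
Let $(S,W)$ be admissible and $S\neq[1,\infty]$. There are numbers $m_i\geq2$, $i\in\N$, such that, if $i\in\N$ is given mass $m_i$, the function $g(i)=1/m_i$ satisfies
\[
g\in L^p\iff p\in S,\qquad g\in L^{p,\infty}\iff p\in W .
\]
If $W=[1,\infty]$, one can take $m_i=2^{i^2}$.
\end{lemma}

\begin{proof}
List the numbers $w_j=2^{j^2}$, $j\in\N$, repeating $w_j$ exactly $N_j$ times, and put $u_j=N_jw_j^{1-p}$. Then
\[
\|g\|_p^p=\sum_ju_j,\qquad
\|g\|_{p,\infty}^p=\sup_j\sum_{l\leq j}\Big(\frac{w_l}{w_j}\Big)^pu_l\simeq\sup_ju_j .
\]
For $S=W=\{\infty\}$ take $N_j=w_j^{\,j}$, so that $u_j\to\infty$ for every $p$. For the other pairs take $N_j=\lceil j^\beta w_j^{q-1}\rceil$, where
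\[
\beta=\begin{cases}
-2&\text{if }S=W=[q,\infty]\text{ (here $q>1$)},\\
\phantom{-}0&\text{if }S=(q,\infty],\ W=[q,\infty],\\
\phantom{-}1&\text{if }S=W=(q,\infty].
\end{cases}
\]
Then $u_j\simeq j^\beta w_j^{q-p}$ for large $j$. This sequence is summable exactly when $p\in S$, and bounded exactly when $p\in W$. If $W=[1,\infty]$, then $q=1$, $\beta=0$ and $N_j=1$.
\end{proof}

\subsection{Star spaces}\label{S22}

\begin{lemma}\label{L2}
Let $a\in\N$ and let $(S,W)$ be admissible, with $W=[1,\infty]$ if $a\geq3$. There is a sequence of finite metric measure spaces on which
\begin{itemize}
\item $M_k$ has profile $(S,W)$ for $1\leq k<a+1$;
\item $\Mc$ has profile $(S,W)$ for $1\leq k<a$;
\item $\Mc$ has profile $([1,\infty],[1,\infty])$ for $k\geq a$.
\end{itemize}
\end{lemma}

\begin{proof}
If $S=[1,\infty]$, use one-point spaces. Otherwise take $m_i$ and $g$ from Lemma~\ref{L1} and put $\theta=\max\{1,a-1\}$. Note that if $\theta>1$, then $W=[1,\infty]$, $S=(1,\infty]$ and $m_i=2^{i^2}$.

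Give $\mathbb{R}^n$ the $\ell^\infty$ metric if $a=1$ and the $\ell^1$ metric if $a\geq2$, and let $e_1,\dots,e_n$ be its standard basis. The $n$th space $X_n\subset\mathbb{R}^n$ consists of the points
\[
o=0,\qquad y_i=\theta^ie_i,\qquad x_i=2\theta^ie_i\qquad(1\leq i\leq n),
\]
with masses $1$, $1/n$ and $m_i$, respectively. Split it into the \emph{core} $C=\{o,y_1,\dots,y_n\}$ and the set of \emph{heavy points} $H=\{x_1,\dots,x_n\}$, so that $|C|=2\leq|H|$. Let $g_n(x_i)=1/m_i$ and $g_n=0$ on $C$. Writing $\|\cdot\|_*$ for either $\|\cdot\|_p$ or $\|\cdot\|_{p,\infty}$, we have $\sup_n\|g_n\|_*=\|g\|_*$.

We need three facts about the distances.
\begin{enumerate}[label=(G\arabic*)]
\item No point other than $y_i$ is closer to $y_i$ than $o$ is. No point other than $x_i$, $y_i$ is closer to $x_i$ than $o$ is.
\item If $\theta=1$, a ball containing two heavy points contains $H$.
\item If $j\neq i$ and $\theta^j\geq\theta^i$, then
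\[
\frac{\rho(x_i,x_j)}{\rho(x_i,o)}\geq a,\qquad
\frac{\rho(y_i,x_j)}{\rho(y_i,o)}\geq a+1 .
\]
The first inequality is an equality if $\theta=1$ or $j=i+1$.
\end{enumerate}
For (G1), look at the $i$th coordinate. For (G2), all heavy points are equidistant from $o$; seen from $x_i$ or $y_i$, the nearest one is $x_i$ and the others are equidistant. The ratios in (G3) equal $1$ and $2$ if $a=1$. If $a\geq2$, they equal $1+\theta^{j-i}$ and $1+2\theta^{j-i}$, with $\theta=a-1$.

\smallskip
\emph{Step 1: lower bounds.}
Let $k<a+1$, and let $B=B(y_i,r)$ with $r$ slightly larger than $\rho(y_i,o)$. Then $B$ contains $o$ and $x_i$. By (G3), the ball $kB$ lies in $C\cup\{x_i\}$ if $\theta=1$, and in $C\cup\{x_1,\dots,x_i\}$ if $\theta>1$. Either way $|kB|\leq2+2m_i\leq3m_i$. If $k<a$, the same argument applies with $x_i$ as the center. Thus
\begin{equation}\label{low}
M_k\chi_{\{o\}}\geq g_n/3\quad(k<a+1),\qquad
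\Mc\chi_{\{o\}}\geq g_n/3\quad(k<a).
\end{equation}
Since $\|\chi_{\{o\}}\|_p=1$, in these ranges of $k$ a uniform strong (weak) type $(p,p)$ inequality forces $p\in S$ ($p\in W$).

\smallskip
\emph{Step 2: upper bound for $M$.}
By (G1), a ball $B$ with at least two points contains $o$ or a heavy point. So $|B|\geq1$ and $A_B(f)\leq\|f\|_p$. Hence $Mf\leq f+\|f\|_p$, which disposes of the core:
\begin{equation}\label{core}
\|\chi_C\,Mf\|_p\leq3\|f\|_p .
\end{equation}

Let $\theta=1$. By (G2), a ball containing $x_i$ either lies in $C\cup\{x_i\}$ or contains $H$. Since $\int_Cf\,d\mu\leq2\|f\|_p$ and $|H|\geq|X_n|/2$, we get
\begin{equation}\label{point}
Mf\leq f+2\|f\|_p\,g_n+2A_{X_n}(f)\quad\text{on }H .
\end{equation}
Together with \eqref{core} this gives
\begin{equation}\label{up}
\|Mf\|_*\lesssim(1+\|g_n\|_*)\,\|f\|_p .
\end{equation}

If $\theta>1$, use instead the trivial bound $Mf\leq\|f\|_1\,g_n$ on $H$. As $g\in L^{1,\infty}$, this and \eqref{core} give weak type $(1,1)$, and interpolation gives strong type $(p,p)$ for $p>1$.

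In both cases $M$ is of strong type $(p,p)$ for $p\in S$ and of weak type $(p,p)$ for $p\in W$, uniformly in $n$. With Step~1 this proves the first two assertions.

\smallskip
\emph{Step 3: upper bound for $\Mc$ when $k\geq a$.}
If $B=B(x_i,r)$ is not contained in $\{x_i,y_i\}$, then $r>\rho(x_i,o)$ by (G1). By the equality case of (G3), $kB$ then contains the set $H_i$, where $H_i=H$ if $\theta=1$ and $H_i=\{x_{\min\{i+1,n\}}\}$ if $\theta>1$. The sum $\sum_{i\leq n}m_i/|H_i|$ equals $1$ in the first case, and is at most $1+\sum_{i\geq1}2^{-2i-1}<2$ in the second. Therefore
\begin{equation}\label{cen}
\sum_{i=1}^nm_i\,\Mc f(x_i)\leq\sum_{i=1}^n\Big(\int_{\{x_i,y_i\}}f\,d\mu+\frac{m_i}{|H_i|}\|f\|_1\Big)\leq3\|f\|_1 .
\end{equation}
Adding \eqref{core} we obtain $\|\Mc f\|_1\leq6\|f\|_1$, and interpolation completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S23}

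Apply Lemma~\ref{L2} twice:
\begin{align*}
&\text{with }a=\lfloor k\rfloor+1\text{ and }(S,W)=(P^{\rm c}_{k,\rm s},P^{\rm c}_{k,\rm w}),\\
&\text{with }a=\lfloor k\rfloor\text{ and }(S,W)=(P_{k,\rm s},P_{k,\rm w}).
\end{align*}
Both pairs are admissible by (i). The extra hypothesis for $a\geq3$ is exactly (iii) in the first application and (iv) in the second. On the first sequence both operators have profile $(P^{\rm c}_{k,\rm s},P^{\rm c}_{k,\rm w})$. On the second, $\Mc$ has profile $([1,\infty],[1,\infty])$ and $M_k$ has profile $(P_{k,\rm s},P_{k,\rm w})$.

Combine all the spaces of both sequences by Proposition~\ref{P1} with $k_0=k$. On the resulting space the profile of each operator is the componentwise intersection of its two profiles. For $\Mc$ this is $(P^{\rm c}_{k,\rm s},P^{\rm c}_{k,\rm w})$, and for $M_k$ it is $(P_{k,\rm s},P_{k,\rm w})$ by (ii). \qed

\section{Results for varying $k$}\label{S3}

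The critical exponents can also be prescribed as functions of $k$ on one space.

\begin{theorem}[{\cite[Theorem 2]{Ko2}}]\label{T2}
Let $h^{\rm c}\colon[1,2]\to[1,\infty]$ and $h\colon[1,3]\to[1,\infty]$ be non-increasing, with $h^{\rm c}\leq h$ on $[1,2]$ and $h^{\rm c}(2)=h(3)=1$. There is a metric measure space on which
\begin{itemize}
\item for $k\in[1,2)$, $\Mc$ is of weak type $(p,p)$ exactly when $p>h^{\rm c}(k)$ or $p=\infty$;
\item for $k\in[1,3)$, $M_k$ is of weak type $(p,p)$ exactly when $p>h(k)$ or $p=\infty$.
\end{itemize}
\end{theorem}

We write $c^{\rm c}_\X(k,p)$ and $c_\X(k,p)$ for the weak type $(p,p)$ norms of $\Mc$ and $M_k$ on $\X$.

\subsection{Basic spaces}

We need stars whose behavior changes at a given real value $k=d$. They are variants of the basic spaces of \cite[Section 3.1]{Ko2}. Keep the points $o,y_i,x_i$, $1\leq i\leq n$, with masses $1$, $1/n$ and $m_i=m\geq2$, and keep the notation $C$, $H$, $g_n$. For $1<d\leq3$ define $\mathfrak{T}=\mathfrak{T}_{n,d,m}$ by
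\[
\rho(o,y_i)=\rho(y_i,x_i)=1,\qquad\rho(y_i,x_j)=d\quad(i\neq j),
\]
all other non-zero distances being $\min\{2,d\}$. For $1<d\leq2$ let $\mathfrak{S}=\mathfrak{S}_{n,d,m}$ be the same space with each $\rho(o,x_i)$ changed to $1$.

These are metrics. Indeed, all non-zero distances are at least $1$, and only $\rho(y_i,x_j)=d\leq3$ can exceed $2$. When it does, every path from $y_i$ to $x_j$ through a third point has length at least $1+2$.

\begin{lemma}\label{L3}
For $k\geq1$ and $1\leq p<\infty$ we have $c^{\rm c}_{\mathfrak T}(k,p)\simeq1$. Each of $c^{\rm c}_{\mathfrak S}(k,p)$, $c_{\mathfrak S}(k,p)$, $c_{\mathfrak T}(k,p)$ is $\simeq1+(nm^{1-p})^{1/p}$ if $k<d$, and $\simeq1$ if $k\geq d$.
\end{lemma}

\begin{proof}
Testing on $f\equiv1$ shows that all the norms are at least $1$. If $k\geq d$ and a ball $B$ has at least two points, then $kB$ is the whole space. So $M_kf\leq f+A_{C\cup H}(f)$, which settles this case.

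Let $k<d$. Both spaces satisfy (G1), and in both a ball containing two heavy points contains $H$. No other property of the metric was used for \eqref{core} and \eqref{up}. Since $\|g_n\|_{p,\infty}=(nm^{1-p})^{1/p}$, the upper bounds for the last three norms follow. Next, let $B=B(y_i,d/k)$ in $\mathfrak T$ and $B=B(x_i,d/k)$ in $\mathfrak S$. Then $o,x_i\in B$ and $kB\subset C\cup\{x_i\}$, which gives the lower bounds as in \eqref{low}. Finally, in $\mathfrak T$ a ball centered at $x_i$ either lies in $\{x_i,y_i\}$ or contains $H$. So \eqref{cen} holds with $H_i=H$, and $c^{\rm c}_{\mathfrak T}(k,p)\lesssim1$ by \eqref{core} and interpolation.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Being monotone, the map $h\colon[1,3]\to[1,\infty]$ has at most countably many discontinuities. Choose finite sets $\{1,3\}\subset D_1\subset D_2\subset\dots\subset[1,3]$ whose union is dense and contains all of them. For each $j\in\N$ and each pair $t<d$ of consecutive points of $D_j$, take the space $\mathfrak T_{n,d,m}$ with
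\[
m=2^j,\qquad n=\lceil j\,m^{q-1}\rceil,\qquad\text{where }q=\min\{h(t),j\}.
\]
Then $nm^{1-p}\simeq j\,2^{j(q-p)}$. Call this countable family $\mathcal T$.

Fix $k\in[1,3)$ and let $t_j=\max(D_j\cap[1,k])$. Then $h(t_j)\geq h(k)$. Moreover $h(t_j)\to h(k)$, because either $t_j=k$ eventually, or $t_j\to k$ and $h$ is continuous at $k$. The spaces of stage $j$ with $d>k$ are those with $t\geq t_j$, and the largest $q$ among them is $q_j=\min\{h(t_j),j\}$. By Lemma~\ref{L3},
\[
\sup_{\mathfrak T\in\mathcal T}c_{\mathfrak T}(k,p)^p\simeq1+\sup_j\,j\,2^{j(q_j-p)} .
\]
If $p>h(k)$, the right side is finite, since $q_j\to h(k)$. If $p\leq h(k)$, it is infinite, since $q_j\geq p$ for $j\geq p$. Thus $M_k$ is uniformly of weak type $(p,p)$ on $\mathcal T$ exactly when $p>h(k)$. By Lemma~\ref{L3}, $\Mc$ is uniformly of weak type $(p,p)$ on $\mathcal T$ for every $p$.

Repeat the construction with $h^{\rm c}$, $[1,2]$ and $\mathfrak S$ in place of $h$, $[1,3]$ and $\mathfrak T$, to obtain a family $\mathcal S$. If $k<2$, both operators are uniformly of weak type $(p,p)$ on $\mathcal S$ exactly when $p>h^{\rm c}(k)$. If $k\geq2$, they are so for every $p$, because then $k\geq d$. Since $h^{\rm c}\leq h$ on $[1,2]$, Proposition~\ref{P1} applied to $\mathcal S\cup\mathcal T$ with $k_0=3$ gives the required space. \qed

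\end{document}
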